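# Speer Sectors for Feynman Integrals on the Mass Shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sectors of Hepp and Speer can be read off from a Feynman graph, but they generally fail at light-like and on-shell momenta, where sectors are found by computer, one integrand at a time. We construct sectors of Speer type for every graph, arbitrary masses and arbitrary real Minkowski momenta. In each sector both Symanzik polynomials factorize, the change of variables is unimodular, and every sector variable enters every alpha parameter in the power 0, 1 or 2. The bound 2 is sharp. At Euclidean momenta the construction reproduces Speer sectors.

## 1 Introduction

Many classical theorems on Feynman integrals rest on a decomposition of the space of alpha parameters into sectors in which the graph polynomials reduce to their leading monomials. The sectors of Hepp [1] and Speer [2] do this for all graphs at Euclidean external momenta. They are labelled by chains or forests of subgraphs, and the powers of the sector variables are given by counting lines and loops.

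On the mass shell these sectors are insufficient. Already for the massless box one has to compare $\alpha_1\alpha_3$ with $\alpha_2\alpha_4$, and an ordering of the four parameters does not always decide this comparison. One therefore uses algorithms designed for general polynomials. These are the iterative strategies [3–5] and the geometric method [6, 7], which computes a Newton polytope and triangulates its normal fan. They give no formula for the sectors of a general graph.

A.V. Smirnov and V.A. Smirnov [8] connected the two approaches. They described Speer sectors iteratively and found that Strategy S of [5] reproduces them for massless graphs at Euclidean momenta. They also raised the question of the physical meaning of sectors in the presence of on-shell and collinear divergences. The Euclidean theory, including masses, has since been formulated in terms of blow-ups and generalized permutahedra [9, 10]. It extends to generic Minkowski kinematics, but not to all on-shell kinematics [11].

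Much is known about individual scalings on the mass shell. Scalings with powers 1 and 2 go back to Cvitanović and Kinoshita [12]. Volkov [13] estimated the second Symanzik polynomial at all orders for magnetic-moment graphs without lepton loops. Facets of on-shell Newton polytopes were studied in [14, 15], and Ma [16] gave all-order prescriptions for the facet regions of massless wide-angle scattering. To our knowledge, no graph-theoretical sector decomposition is available for general on-shell kinematics.

Here we give one, with no restriction on the graph, the masses or the real external momenta. The idea is to write every alpha parameter as a product of two new variables,
$$\alpha_l=\xi_l\,\xi_{\pi(l)},$$
where the map $\pi$ traces the line $l$ back to an on-shell momentum. Only comparisons of single variables $\xi_i\le\xi_j$ are then needed, and Speer's procedure applies to them. A graph with $L$ lines has at most $2^{L-1}L!$ of the resulting sectors. For a form factor with two light-like legs there are at most $L!$, which is the number of Hepp sectors.

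In Section 2 we find the leading monomials of the Symanzik polynomials. In Section 3 we define the sectors and prove the factorization. In Section 4 we recover Speer sectors, count the new sectors, and show that the bound on the powers is sharp and depends on the Lorentzian signature. We conclude with the meaning of the sector variables.

## 2 Leading monomials in the alpha representation

Let $\Gamma$ be a connected graph with $L$ lines, squared masses $m_l^2\ge0$, and real external momenta in Minkowski space with signature $(+,-,\dots,-)$. For a subgraph $\gamma$ with $h(\gamma)$ loops put
$$\omega(\gamma)=\sum_{l\in\gamma}a_l-h(\gamma)\,d/2,\qquad \omega=\omega(\Gamma),$$
where the $a_l$ are the powers of the propagators. Up to a standard prefactor, the Feynman integral is
$$
F_\Gamma=\int_0^\infty\prod_l d\alpha_l\,\alpha_l^{a_l-1}\;\delta\Big(\sum_l\alpha_l-1\Big)\,
\frac{\mathcal U^{\,\omega-d/2}}{(\mathcal F-i0)^{\omega}},
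\qquad \mathcal F=-\mathcal V+\mathcal U\sum_l m_l^2\alpha_l . \tag{1}
$$
Here $\mathcal U=\sum_T\alpha^T$ is a sum over spanning trees, with $\alpha^T=\prod_{l\notin T}\alpha_l$. The polynomial $\mathcal V$ is the analogous sum over spanning 2-trees, weighted by the square of the momentum flowing between the two components. We exclude the scaleless case $\mathcal F\equiv0$.

Only ratios of the $\alpha_l$ matter in (1). A *sector* is a domain parametrized, up to a common factor, by
$$\alpha_l=\prod_{j=1}^{L-1}t_j^{n_{lj}},\qquad 0<t_j\le1,$$
with non-negative integers $n_{lj}$. It is *unimodular* if the $t_j$ are in turn Laurent monomials in the ratios of the $\alpha_l$. The scale-invariant measure then becomes $\prod dt_j/t_j$. A polynomial *factorizes* in a sector if it is a monomial in $t$ times a polynomial with non-zero constant term.

We call a point $\alpha$ *generic* if distinct Laurent monomials of equal degree take distinct values there. The other points form a set of measure zero.

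Fix a spanning tree $T$. The letter $e$ will denote its lines, and $g$ the remaining lines, or *chords*. We call $e$ and $g$ *adjacent*, and write $e\sim g$, if $e$ lies on the circuit that $g$ closes in $T$. By the standard criterion for minimum spanning trees, $\alpha^T$ is the largest monomial of $\mathcal U$ at a generic point if and only if
$$\alpha_e<\alpha_g\quad\text{whenever } e\sim g. \tag{2}$$

Route the external momenta through $T$, and let $P_l$ be the resulting momentum of the line $l$, so that $P_g=0$. A line is *off shell* if $P_l^2\ne m_l^2$. It is a *source* if $P_l^2=m_l^2$ and $P_l\neq0$. In particular, massive chords are off shell and all sources belong to $T$.

A *walk* is a sequence $w=(e_0,g_1,e_1,\dots,g_k,e_k)$, $k\ge0$, in which consecutive lines are adjacent. Repetitions are allowed. For positive numbers $y_l$ put
$$y^w=\frac{y_{e_0}y_{e_1}\cdots y_{e_k}}{y_{g_1}\cdots y_{g_k}} .$$
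If $y_e\le y_g$ whenever $e\sim g$, then for all $i$ and $j$
$$y^w\le y_{e_i},\qquad y^w\le \frac{y_{e_0}y_{e_k}}{y_{g_j}} . \tag{3}$$
In both cases the factors of $y^w$ that are missing on the right can be grouped into ratios $y_e/y_g$ of consecutive lines.

A walk is *relevant* if $k\ge1$, its ends are sources, and $P_{e_0}\cdot P_{e_k}\ne0$. The *relevant monomials* are $\alpha_l$ for off-shell lines $l$ and $\alpha^w$ for relevant walks $w$. All of them have degree one.

**Lemma.** *At a generic point satisfying (2) there is a largest relevant monomial $M$, and the largest monomial occurring in $\mathcal F$ is $\alpha^TM$.*

Walks of the form $(e,g,e)$ give the ratios $\alpha_e^2/\alpha_g$ familiar from Volkov's estimate [13].

*Proof.* The ratio $\mathcal V/\mathcal U$ is the stationary value of $\sum_l\alpha_lk_l^2$ with respect to the loop momenta. Take these to be the momenta $k_g$ of the chords. Then $k_e=P_e+\sum_gB_{eg}k_g$, where $B_{eg}=\pm1$ if $e\sim g$ and $B_{eg}=0$ otherwise. With $A=\mathrm{diag}(\alpha_e)$ and $C=\mathrm{diag}(\alpha_g)$, the stationary value is $P^{\mathsf T}(A^{-1}+BC^{-1}B^{\mathsf T})^{-1}P$. Expanding the inverse gives
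$$
\frac{\mathcal F}{\mathcal U}=\sum_l(m_l^2-P_l^2)\,\alpha_l+\sum_{w:\,k\ge1}\epsilon(w)\,(P_{e_0}\cdot P_{e_k})\,\alpha^w,
\qquad \epsilon(w)=(-1)^{k+1}\prod_{i=1}^kB_{e_{i-1}g_i}B_{e_ig_i}. \tag{4}
$$

Let $\eta<1$ bound all ratios $\alpha_e/\alpha_g$ with $e\sim g$. There are at most $L^{2k+1}$ walks with $k$ chords, and each has $\alpha^w\le\eta^k\max_l\alpha_l$. Replace every $\alpha_l$ by $\alpha_l^\tau$. For large $\tau$ the series converges absolutely. Its behaviour as $\tau\to\infty$ is given by the largest monomial among its non-zero terms, provided the terms with that monomial do not cancel.

For $k\ge1$ we have $\alpha^w<\alpha_{e_0}$ and $\alpha^w<\alpha_{e_k}$. A walk with an off-shell end is therefore dominated by a term of the first sum, and the largest monomial is a relevant one, $M$. If $M=\alpha_l$, it occurs only once. Otherwise $M=\alpha^w$ for a relevant walk $w$. Assign the length $\log(\alpha_g/\alpha_e)>0$ to a step between $e$ and $g$. Then
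$$2\log\alpha^w=\log\alpha_{e_0}+\log\alpha_{e_k}-\mathrm{length}(w),$$
so $w$ is a shortest non-trivial walk between its ends.

If $e_0=e_k=e$, this forces $w=(e,g,e)$. No other walk has the same monomial, and the coefficient is $P_e^2\neq0$.

If $e_0\ne e_k$, then $w$ has no repeated lines. Moreover, two non-consecutive lines of $w$ cannot be adjacent. Along the part of $w$ between them $\alpha$ both rises and falls, so a direct step would be strictly shorter. Hence the only walks through the same lines are $w$ and its reverse. They have the same sign $\epsilon$, and the coefficient of $M$ is $\pm2P_{e_0}\cdot P_{e_k}\ne0$.

Thus $\mathcal F$ behaves as a non-zero constant times $(\alpha^TM)^\tau$. Since the point is generic, $\alpha^TM$ is the largest monomial of $\mathcal F$. ∎

## 3 Sectors for arbitrary kinematics

The Lemma holds for any signature of the metric. From now on we use the following property of Minkowski space.

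**(L)** Two non-zero vectors with non-negative squares are orthogonal if and only if both are light-like and they are proportional.

For each tree $T$ that has light-like sources, fix one of them. Call the sources with momenta proportional to its momentum *passive*. All other sources are *active*. By (L), passive momenta are orthogonal to each other and are not orthogonal to any active momentum. Every relevant walk therefore has an active end.

A *jet configuration* for $T$ consists of a set of lines $J$ and a map $\pi$ from the lines of $\Gamma$ to $J\cup\{0\}$, subject to three conditions.

(i) $J$ contains no off-shell line and no passive source. A chord belongs to $J$ if and only if it is adjacent to a tree line of $J$.

(ii) $\pi(l)=0$ if $l\notin J$ or if $l$ is a source. Otherwise $\pi(l)$ is a line of $J$ adjacent to $l$.

(iii) Iterating $\pi$ from any $l\in J$, one reaches a source. We denote it by $r(l)$, with $r(e)=e$ for every source $e$.

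Introduce positive variables $\xi_0,\xi_1,\dots,\xi_L$ and put
$$
\alpha_l=\xi_l\,\xi_{\pi(l)}=u_lv_l,\qquad
(u_l,v_l)=\begin{cases}(\xi_l,\ \xi_{\pi(l)}),& l\in J\cap T,\\[2pt] (\xi_{\pi(l)},\ \xi_l),&\text{otherwise.}\end{cases} \tag{5}
$$
We impose three groups of inequalities, each of the form $\xi_i\le\xi_j$.

**(A)** $u_e\le u_g$ and $v_e\le v_g$ whenever $e\sim g$.

**(B)** $\xi_0\le\xi_e$ for $e\in J\cap T$, and $\xi_e\le\xi_0$ for active sources $e\notin J$.

**(C)** $\xi_l\le\xi_0$ for off-shell lines $l$. Also $\xi_e\le\xi_g$ whenever $e\sim g$, $g\in J$, the line $e$ is passive or belongs to $J$, and $P_{r(e)}\cdot P_{r(g)}\ne0$.

Choose one inequality $c$ from (C), replace it by an equality and identify its two indices. This leaves $L$ indices. Discard the choice if the inequalities contain a directed cycle through two or more of them. Otherwise they define a partially ordered set $Q$. The points (5) that satisfy the inequalities and the equality form the *cell* $(T,J,\pi,c)$.

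We divide each cell by the deletion procedure called Way 2 in [8]. Its version for partially ordered sets is known in combinatorics; see [17]. Connectivity will refer to the Hasse diagram of $Q$.

Remove the index $0$, take the connected components, and add $0$ back to each of them. We call the resulting sets the *pieces* of $Q$. In each piece, delete a maximal element and record the connected components of what is left. Repeat this in every recorded set until nothing remains. Finally, enlarge every recorded set that contains $0$ by adding all indices outside its piece. The result is a family $f$ of $L-1$ subsets of $Q$. Each possible outcome $f$ defines a sector by
$$\xi_i=\prod_{I\in f:\ i\in I}t_I,\qquad 0<t_I\le1. \tag{6}$$

For $I\in f$, let $\gamma_I$ be the subgraph of those lines $l$ for which the variable $u_l$ has its index in $I$. Define $\gamma'_I$ in the same way from $v_l$. Put $\theta_I=1$ if $0\in I$, and $\theta_I=0$ otherwise. Then
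$$\alpha_l=\prod_{I:\ l\in\gamma_I}t_I\ \prod_{I:\ l\in\gamma'_I}t_I . \tag{7}$$
This is Speer's change of variables with a pair of subgraphs in place of one.

As an example, take the massless on-shell box, with $\mathcal F=-s\,\alpha_1\alpha_3-s'\alpha_2\alpha_4$, and the tree $T=\{1,2,3\}$. Line 2 is off shell. Lines 1 and 3 are sources, and we take 3 to be passive. Either $J=\emptyset$, or $J=\{1,4\}$ with $\pi(4)=1$. There are three cells, and each is a single sector:

| $J$ | $c$ | order | $(\alpha_1,\alpha_2,\alpha_3)$ at $\alpha_4=1$ | $-\mathcal F$ |
|---|---|---|---|---|
| $\emptyset$ | $\xi_2=\xi_0$ | $\xi_1\le\xi_0\le\xi_4,\ \ \xi_3\le\xi_4$ | $(t_1t_2,\ t_2,\ t_3)$ | $t_2(s'+s\,t_1t_3)$ |
| $\{1,4\}$ | $\xi_2=\xi_0$ | $\xi_0\le\xi_1,\ \ \xi_0,\xi_3\le\xi_4$ | $(t_2,\ t_1t_2,\ t_1t_3)$ | $t_1t_2(s'+s\,t_3)$ |
| $\{1,4\}$ | $\xi_3=\xi_4$ | $\xi_2\le\xi_0\le\xi_1,\xi_4$ | $(t_2,\ t_1t_2t_3,\ t_1)$ | $t_1t_2(s+s't_3)$ |

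In the last two rows $t_1$ and $t_2$ belong to the overlapping subgraphs $\{2,3\}$ and $\{1,2\}$, which cannot occur together in a Speer forest.

**Theorem.** *Let $\Gamma$ be any connected graph with $m_l^2\ge0$, real Minkowski external momenta and $\mathcal F\not\equiv0$. The sectors $(T,J,\pi,c,f)$ cover the integration domain, overlap only in sets of measure zero, and are unimodular. In each of them*
$$
\mathcal U=\prod_{I\in f}t_I^{\,h(\gamma_I)+h(\gamma_I')}\,\big[1+R_{\mathcal U}(t)\big],\qquad
\mathcal F=\prod_{I\in f}t_I^{\,h(\gamma_I)+h(\gamma_I')+2\theta_I}\,\big[\kappa+R_{\mathcal F}(t)\big], \tag{8}
$$
*where $\kappa\neq0$ and $R_{\mathcal U},R_{\mathcal F}$ are polynomials without constant term.*

The proof assigns lines to their nearest sources and locates the leading walk where two such groups meet. This device comes from shortest-path algorithms [18]. A related argument underlies the half-integrality theorem for multiway cuts [19].

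*Proof.* **Step 1. The substitution (5) is invertible.** For $e\in J\cap T$, let $w(e)$ be the walk from $r(e)$ to $e$ defined by $\pi$. For a passive $e$, let $w(e)=(e)$. Solving (5) successively, starting from the sources, gives
$$
\xi_l=\frac{\alpha_l}{\xi_0}\quad(l\notin J),\qquad
\xi_e=\frac{\alpha^{w(e)}}{\xi_0}\quad(e\in J),\qquad
\xi_g=\frac{\xi_0\,\alpha_g}{\alpha^{w(\pi(g))}}\quad(g\in J). \tag{9}
$$
Every inequality in (C) therefore reads $\mu\le\xi_0^2$ for a relevant monomial $\mu$. For an off-shell line, $\mu=\alpha_l$. For a pair $e\sim g$,
$$\mu=\alpha^{w(e)}\alpha^{w(\pi(g))}/\alpha_g,$$
which is the monomial of the walk from $r(e)$ through $e,g,\pi(g)$ to $r(g)$.

The equality $c$ fixes $\xi_0^2=\mu_c$. By (9), all ratios $\xi_i/\xi_0$ are then Laurent monomials in the ratios of the $\alpha_l$. The converse holds by (5). Hence the passage from the ratios of the $\alpha_l$ to the ratios of the $L$ variables $\xi_i$, $i\in Q$, is bijective and unimodular. In particular, these $L$ variables are pairwise different at a generic point.

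**Step 2. In a cell, the leading tree is $T$ and $M=\xi_0^2$.** By (A), $\alpha_e\le\alpha_g$ for $e\sim g$, so (2) holds at the generic points of the cell. Normalize $\xi_0=1$. Since $\mu_c=1$, it suffices to show that no relevant monomial exceeds 1. For off-shell lines this is part of (C).

For an active source $e_0$ we have $v_{e_0}=1$ if $e_0\in J$, and $v_{e_0}\le1$ otherwise, by (B). Apply (3) to $u$ and to $v$. Any walk that starts at an active source satisfies
$$\alpha^w=u^wv^w\le u_{e_i}v_{e_0}\le u_{e_i}\qquad\text{for every } i. \tag{10}$$

Now let $w$ be relevant, with $e_0$ active. If some $e_i$ is outside $J$, then $u_{e_i}=1$ and (10) gives $\alpha^w\le1$.

Otherwise all lines of $w$ belong to $J$, and $v_{e_0}=v_{e_k}=1$. Consider the momenta $P_{r(l)}$ as $l$ runs along $w$. If every two consecutive ones were orthogonal, then by (L) all of them would be light-like and proportional. This would contradict $P_{e_0}\cdot P_{e_k}\ne0$. So $w$ contains consecutive lines $e,g$ that occur in (C), and (3) gives
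$$\alpha^w\le u_e\,\frac{v_{e_0}v_{e_k}}{v_g}=\frac{\xi_e}{\xi_g}\le1. \tag{11}$$

**Step 3. Every generic point lies in a cell.** Let $T$ be the leading tree at the point, and rescale $\alpha$ so that $M=1$. Define
$$
\rho_e=\max\{\alpha^w:\ w\text{ is a walk from an active source to }e\},\qquad
\rho_g=\max_{e\sim g}\rho_e, \tag{12}
$$
where an empty maximum is zero. By (2) and (3), $\rho_l\le\alpha_l$, with equality for active sources. For $e\sim g$ we have
$$\rho_e\le\rho_g,\qquad \rho_e\ge\rho_g\,\alpha_e/\alpha_g . \tag{13}$$
The second inequality follows by extending a walk through $g$ to $e$. If $e$ is not a source and $\rho_e>0$, it is an equality for the last chord of a maximizing walk.

Put
$$J=\{l:\rho_l>1\},\qquad u_l=\max(1,\rho_l),\qquad v_l=\alpha_l/u_l .$$
An off-shell line has $\rho_l\le\alpha_l\le M=1$. A passive source has $\rho_e\le1$, since every walk to it from an active source is relevant. Together with the definition of $\rho_g$, this gives (i).

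For a chord $g\in J$, let $\pi(g)$ be an adjacent line with $\rho_{\pi(g)}=\rho_g$. For a tree line $e\in J$ that is not a source, let $\pi(e)$ be a chord giving equality in the second relation (13). Set $\pi=0$ in all other cases. Along $\pi$, the value of $\rho$ is constant on steps from a chord and strictly increases on steps from a tree line. The iteration therefore stays in $J$ and ends at a source, which gives (ii) and (iii).

By construction, $u_g=u_{\pi(g)}$ for chords of $J$ and $v_e=v_{\pi(e)}$ for tree lines of $J$ that are not sources. Also $v_e=1$ for sources in $J$, and $u_l=1$ outside $J$. Hence (5) holds with $\xi_0=1$, with $\xi_e=u_e$ for $e\in J\cap T$, and with $\xi_l=v_l$ for the other lines.

The inequalities (A) follow from (2) and (13), and (B) from the definition of $J$. The inequalities (C) hold by Step 1, because no relevant monomial exceeds 1.

We must show that one inequality in (C) is an equality. This is clear if $M$ comes from an off-shell line. Otherwise $\alpha^w=1$ for a relevant walk with $e_0$ active. By (2), every shorter initial part of $w$ has a monomial greater than 1. So $e_0,\dots,e_{k-1}$ and all chords of $w$ lie in $J$. There are two cases.

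- If $e_k$ is active, then $\rho_{e_k}=\alpha_{e_k}>\alpha^w=1$, so $e_k\in J$ as well. The derivation of (11) applies, and it forces $\xi_e=\xi_g$ for a pair from (C).
- If $e_k$ is passive, then $u_{g_k}\ge\rho_{e_{k-1}}\ge\alpha_{g_k}/\alpha_{e_k}$. Hence $\xi_{g_k}\le\alpha_{e_k}=\xi_{e_k}$. The opposite inequality belongs to (C), so it is an equality.

Take this equality as $c$. By Step 1 the remaining $L$ variables are pairwise different, so the inequalities contain no cycle. The point lies in the cell $(T,J,\pi,c)$.

**Step 4. The cell is unique.** Let a generic point lie in a cell $(T,J,\pi,c)$. By Step 2, $T$ is its leading tree, and the normalization $\xi_0=1$ is the same as $M=1$.

By (10), $\rho_e\le u_e$ for all tree lines, so $\rho_e\le1$ for $e\notin J$. For $e\in J$ we also have $u_e=\alpha^{w(e)}\le\rho_e$. Moreover $u_e>1$, by (B) and because $c$ never identifies such an $e$ with $0$. Thus $J\cap T=\{e:\rho_e>1\}$, and $u_e=\rho_e$ on this set. For a chord $g\in J$, (A) and $u_g=u_{\pi(g)}$ give $u_g=\rho_g$.

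The point therefore determines $J$, all $u_l$ and $v_l$, and hence all $\xi_i$. Exactly two of the $\xi_i$ coincide, and this determines $c$. These two are never both tree lines or both chords. So the relation $\xi_{\pi(l)}=\alpha_l/\xi_l$ determines the non-zero values of $\pi$.

**Step 5. Division of a cell into sectors.** After setting $\xi_0=1$, different pieces involve disjoint sets of variables, and no further inequalities connect them. The cell is thus a product over the pieces.

Consider one piece. For the piece itself and for each recorded set $I$, before enlargement, let $\sigma(I)$ be the element deleted from it. Let $I_+$ be the set from which a recorded set $I$ arose. Every recorded set is an order ideal of the piece, that is, it contains all elements below any of its elements. Hence the conditions
$$\xi_i\le\xi_{\sigma(I)}\qquad(i\in I),$$
imposed for the piece and all its recorded sets, imply all inequalities of the piece. A generic point satisfies them for exactly one outcome of the procedure. Indeed, $\sigma(I)$ must be the index of the largest variable in $I$, and this index is a maximal element of $I$.

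The ratios $t_I=\xi_{\sigma(I)}/\xi_{\sigma(I_+)}$ range independently over $(0,1]$, and solving for the $\xi_i$ gives (6). The enlargement of the sets containing $0$ only ensures that $\xi_0$ has the same value in all pieces. With Steps 1, 3 and 4, this shows that the sectors are unimodular and that every generic point lies in exactly one of them. There are finitely many sectors and they are closed in the domain $\alpha_l>0$, so they cover it.

**Step 6. Factorization.** By the Lemma and Step 2, the largest monomials of $\mathcal U$ and $\mathcal F$ at every generic point of a sector are $\alpha^T$ and $\alpha^T\xi_0^2$. The ratio of any other monomial to the leading one is a non-constant Laurent monomial in $t$. It is bounded by 1 on a dense subset of the unit cube, so its exponents are non-negative. This gives the square brackets in (8).

The enlarged sets $I$ are order ideals of $Q$. By (A), each of $\gamma_I$ and $\gamma'_I$ therefore contains, together with any chord, the whole circuit closed by that chord. The number of chords in such a subgraph equals its number of loops. So the power of $t_I$ in $\alpha^T$ is $h(\gamma_I)+h(\gamma'_I)$, while its power in $\xi_0^2$ is $2\theta_I$. ∎

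By (7) and (8), a sector contributes to (1) the integral
$$
\int_0^1\prod_{I\in f}dt_I\;t_I^{\,\Delta_I-1}\,
\frac{[1+R_{\mathcal U}]^{\omega-d/2}}{[\kappa+R_{\mathcal F}-i0]^{\omega}},
\qquad
\Delta_I=\omega(\gamma_I)+\omega(\gamma'_I)-2\theta_I\,\omega(\Gamma). \tag{14}
$$
Suppose that all coefficients of $\mathcal F$ are non-negative, which is the usual setting of sector decomposition. Then both brackets are positive on the closed cube. Consequently (1) converges absolutely if and only if $\mathrm{Re}\,\Delta_I>0$ for all $I$ in all sectors. Integration by parts in the $t_I$ continues it to a meromorphic function of $d$ and the $a_l$, with poles only at $\Delta_I=0,-1,-2,\dots$

The same sectors serve for any polynomial with the same monomials as $\mathcal F$. This covers the common practice of treating the non-zero invariants $s,t,u$ of a massless non-planar graph as independent negative numbers.

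## 4 Reproducing Speer sectors and counting the new ones

**Euclidean momenta.** Let $\Gamma$ be massless and one-vertex-irreducible (1VI), and let all proper partial sums of the external momenta have negative squares. For a subgraph $\gamma$, let $\gamma^\infty$ be obtained by joining all external vertices to one new vertex. Following [8], a subgraph that connects all external vertices is *$s$-irreducible* if $\gamma^\infty$ is 1VI. Any other subgraph is $s$-irreducible if it is itself 1VI. The Speer sector of a generic point is found by deleting the line with the largest $\alpha_l$, splitting the rest into $s$-irreducible components, and iterating.

In our construction there are now no sources, so $J=\emptyset$ and $\alpha_l=\xi_0\xi_l$. The off-shell lines form the smallest subtree $T_0\subseteq T$ that connects the external vertices. The equality $c$ identifies $0$ with a line $e_*\in T_0$. The order $Q$ is generated by $e\le g$ for $e\sim g$ and by $e\le e_*$ for $e\in T_0$.

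An order ideal $\gamma$ of $Q$ contains the circuit of each of its chords. It therefore connects the external vertices if and only if it contains $T_0$, that is, if and only if $e_*\in\gamma$. The connected components of the relation $\sim$ on $\gamma$ are its 1VI components, by the standard description of components through fundamental circuits [20]. If $e_*\in\gamma$, the relations $e\le e_*$ merge exactly those components that share a line with $T_0$. These are also the components that merge in $\gamma^\infty$, because the new fundamental circuits run along paths that together cover $T_0$.

So the connected components of an order ideal are its $s$-irreducible components. If the deletion procedure is applied to the whole of $Q$, without division into pieces, it gives exactly the Speer sectors.

With the division into pieces, each of our sectors is a union of Speer sectors. To see this, note that the set $I$ with $\sigma(I)=i$ is the component of $i$ in $\{j:\xi_j\le\xi_i\}$. A path can leave a piece only through $0$, so the sets for a piece are obtained by intersecting those for $Q$ with the piece. The gain can be large. The sunset graph with $L$ parallel lines has $L!$ Speer sectors. Here every piece consists of $0$ and one chord, so there is one sector per tree, and $L$ in total.

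**Two light-like directions.** Suppose that, for every tree, all sources are light-like and have at most two directions. An example is a vertex graph with $p_1^2=p_2^2=0$, $(p_1+p_2)^2<0$ and arbitrary masses.

The active momenta are then mutually orthogonal, so (C) contains no pair with $e\in J$. The indices in $J\cap T$ are compared only with each other and with $0$. Apart from $\xi_0$, every piece thus consists only of $u$-variables or only of $v$-variables. Hence one of $\gamma_I,\gamma_I'$ is empty or equal to $\Gamma$, and can be dropped from (7). Each sector variable belongs to a single subgraph, as in Speer's formula, and all powers are 0 or 1.

**The number of sectors.** *There are at most $2^{L-1}L!$ sectors in general, and at most $L!$ in the case of two light-like directions.*

To prove this, use the coordinates $-\log\alpha_l$ in $\mathbb R^L/\mathbb R(1,\dots,1)$. To each sector attach the simplex spanned by the origin and its $L-1$ exponent vectors. These simplices have disjoint interiors. By unimodularity, each has the same volume as the simplex of a Hepp sector. The $L!$ Hepp simplices tile the image of the cube $[0,1]^L$. Our simplices lie in the image of $[0,2]^L$, whose volume is $2^{L-1}$ times larger. When all powers are 0 or 1, they lie in the image of $[0,1]^L$ itself.

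For the massless one-loop polygon with $L\ge4$ light-like legs and otherwise generic momenta, the count is the same as for the box. Each of the $L$ trees has two sources and $L-3$ off-shell lines. It gives $L-3$ cells with $J=\emptyset$ and $L-2$ cells with $J\neq\emptyset$, and each cell is a single sector. The total is $L(2L-5)$.

No factorizing decomposition of the polygon has fewer sectors. For each tree there are $L-2$ domains with different leading monomials of $\mathcal F$. The $L-3$ of them that correspond to off-shell lines are cones of dimension $L-1$ with $L$ facets, so each needs at least two sectors. For the box we get 12 sectors, the number listed in [6] for Strategies S and X and for the geometric method.

**The power 2 is necessary.** Take the triangle with one line of mass $m$, two massless lines and two legs with $p^2=m^2$, so that
$$\mathcal F=m^2\alpha_1^2-q^2\alpha_2\alpha_3,\qquad q^2<0 .$$
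In any factorizing decomposition, the curve $\alpha_1^2=\alpha_2\alpha_3$ must consist of boundaries of sectors. Some sector variable therefore has a non-constant exponent vector with $2n_1=n_2+n_3$. This requires $|n_2-n_3|\ge2$.

The same example shows that our sectors are not always the fewest possible. The three trees give $3+3+1$ sectors. Cutting the three domains of the leading trees along the curve gives only five.

**The Lorentzian signature is essential.** Without (L), the powers in every decomposition can be exponentially large. Take a tree $T$ that is a path with consecutive lines $e_1,e_1',e_2,e_2',\dots,e'_{N-1},e_N$. Let the chord $g_j$ join the start of the path to the end of $e'_j$ for $j<N$, and to the end of $e_N$ for $j=N$. Thus $L=3N-1$. Give the lines $e_j$ a mass $m>0$ and leave the other lines massless. In a space of suitable signature, choose the external momenta so that
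$$P_{e_j}^2=m^2,\qquad P_{e'_{j-1}}\cdot P_{e_j}\ne0,$$
and all other scalar products of the tree momenta vanish.

Put $x_l=\log\alpha_l$. Let $K$ be the convex cone on which $x_e\le x_g$ for $e\sim g$ and all relevant monomials are at most 1. Consider the point
$$x_{e_j}=2^{j-1},\qquad x_{e_j'}=2^j,\qquad x_{g_j}=2^j .$$
A relevant walk joins some $e_j$ to itself or to $e'_{j-1}$, and it contains a chord $g_i$ with $i\ge j$. By the second inequality (3), $x\in K$. The defining inequalities of $K$ are saturated at $x$ in the cases
$$x_{e'_j}=x_{g_j},\qquad 2x_{e_j}=x_{g_j},\qquad x_{e'_{j-1}}+x_{e_j}=x_{g_j}.$$
These equations determine $x$ up to a factor, so $x$ spans an extreme ray of $K$.

Now take any finite factorizing decomposition. The sectors with leading tree $T$ cover the closure of the domain (2). By the Lemma, $M$ is a single relevant monomial in each of them. Normalized by $M=1$, they are simplicial cones inside $K$, and one of them contains $x$. Since the ray of $x$ is extreme, it is a generator of that cone.

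The corresponding exponent vector is $n_l=\mathrm{const}-\lambda x_l$, where $\lambda=n_{e_1}-n_{g_1}$ is a positive integer. Hence $n_{e_1}-n_{g_N}\ge2^N-1$, and every decomposition contains a power of at least $2^{(L+1)/3}-1$.

## 5 Conclusion

We have extended Speer sectors from Euclidean momenta to all real Minkowski kinematics with arbitrary masses. The only additional ingredient is the quadratic substitution (5). The sectors are specified by spanning trees and the momenta routed through them, without expanding $\mathcal F$ or computing its Newton polytope.

The construction also gives the sector variables the physical meaning asked for in [8]. In a cell $\xi_l\ge\xi_0$ for all $l\in J$, so a set $I$ with $\theta_I=0$ does not meet $J$. Then $\gamma_I$ is empty, $\gamma'_I$ is 1VI, and $\Delta_I=\omega(\gamma'_I)$ is the usual ultraviolet degree of convergence. For $\theta_I=1$, normalize $M=1$ and let $t_I\to0$. A parameter $\alpha_l$ behaves as $1$, $1/t_I$ or $1/t_I^2$, according to whether $l$ lies in both, one or neither of $\gamma_I$ and $\gamma'_I$. These are the hard, collinear (or eikonal) and soft scalings.

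If $\mathcal F$ has coefficients of both signs, as happens at and above thresholds, the factorization (8) still holds. The bracket $\kappa+R_{\mathcal F}$ can then vanish elsewhere in the cube. As in other sector decompositions, such zeros require a contour deformation or a further subdivision. We have not determined whether the cells can be generated by steps of the Binoth–Heinrich type, or how the number of sectors compares with that of existing programs for large graphs.
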